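# Stable merging of any number of exciton-polariton superfluids at arbitrary pump phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that resonantly driven polariton fluids can merge into one stable, vortex-free superfluid for every choice of the pump phases. The result holds for the two-dimensional driven-dissipative Gross–Pitaevskii equation at large detuning, with any loss rate and any pump momenta. Its thresholds do not depend on the number of pumps. For periodic arrays we find the exact critical loss in the high-density limit. We also construct identical, disjoint pumps of finite power that merge in an open cavity at all phases. The merged state is not unique: exponentially many stable ones can coexist.

---

When do separately driven fluids of light form a single superfluid, whatever the phases of their lasers? Atomic condensates with independent phases may trap vortices or currents when they are joined [1]. A driven fluid faces a further difficulty, because each laser keeps imposing its phase after the fluids have met.

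Microcavity polaritons are a natural setting for this question. They interact, they decay, and a resonant laser sets their frequency. At the mean-field level they obey a driven-dissipative Gross–Pitaevskii equation [2].

Cancellieri *et al.* [3] found numerically that the vortices between four resonant pumps annihilate as the power grows. Boulier *et al.* [4] observed and simulated the complete merging of four fluids, and reported that it is insensitive to the pump phases. In other geometries a phase mismatch produces solitons [5] or Josephson vortices [6]. Simulations also show that steady flow into a dark region is lost when the region is too wide [7], and that the outflow from a finite spot quickly becomes supersonic [8]. The closest rigorous work known to us treats the one-dimensional Lugiato–Lefever equation [9]. We know of no proof that a merged state exists and is stable at all phases, even for two pumps.

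Here we give such a proof for any number of pumps, finite or infinite (Theorem 2). We then determine the largest loss that a periodic array tolerates (Theorem 3) and treat pumps of finite power in an open cavity (Theorem 4). All results are analytical. Our sufficient thresholds are conservative and do not reach the parameter values of Ref. [4].

*Pumping configuration –* The cavity $\Omega$ is either the whole plane or a circular mesa $r=|x|<R$, on whose wall the field vanishes. The pump is proportional to $f(x)e^{iS(x)}$. We call it *admissible* if the following conditions hold.

1. There is a closed set $Z$ such that $0<f_0\le f\le f_1$ on the union $D$ of the discs of radius $a$ centered on $Z$, and $f=0$ elsewhere.
2. Every point of $\Omega$ is at a distance less than $\ell$ from $Z$, where $\ell>a$.
3. $S$ is real and smooth on $\Omega$, with $|\nabla S|\le k$ and $|\nabla^2S|\le s$.

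In a mesa we also require $D$ and the support of $\nabla S$ to lie in $r\le R_0<R$.

The main example is a set of separated, truncated Gaussian spots with centers $x_j$, wavevectors $k_j$ and phases $\phi_j$, as in Ref. [4]. We take
$$S=\sum_j\zeta(x-x_j)\,[k_j\cdot(x-x_j)+\phi_j],$$
where the cutoffs equal 1 on the spots and have disjoint supports. One pair of constants $(k,s)$ then serves for all $\phi_j\in[-\pi,\pi]$ and any number of spots. This covers finite clusters in a mesa and infinite arrays in the plane.

A second example has four beams and no wall. Each beam fills one rounded quadrant around a dark cross and points to the center. Here $S=\phi_j-k_p(|x^{(1)}|+|x^{(2)}|)/\sqrt2$ on quadrant $j$, smoothly interpolated across the cross.

*Model –* We set $\hbar=2m^*=g=1$ and work in the frame of the laser:
$$i\partial_t\psi=(-\nabla^2+|\psi|^2-\Delta-i\kappa)\psi+F.\tag{1}$$
Here $\Delta$ is the detuning, $\gamma=2\kappa>0$ the decay rate, and $n=|\psi|^2$ the density. A steady state is *stable with rate* $\lambda$ if every sufficiently small perturbation $w\in H^2\cap H^1_0$ obeys $\|w(t)\|_{H^2}\le Ce^{-\lambda t}\|w(0)\|_{H^2}$. This space is an algebra, so by Duhamel's formula it suffices to prove the bound for the linearized equation. An unlabelled norm is the supremum norm.

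A slow, dense fluid has $n\simeq\Delta$ in the dark regions, so high density means large $\Delta$. In that regime we take $F=-\sqrt\Delta\,fe^{iS}$ with $f$ and $S$ fixed. The pump intensity is then proportional to the density.

In the plane put $\eta=1$. In a mesa let $\eta$ be the positive solution of $-\nabla^2\eta=\Delta(1-\eta^2)\eta$ that vanishes on the wall. For large $\Delta$ it exists, is radial and smaller than 1, and tends to 1 locally uniformly [10]. Factoring out $\eta$ as in Ref. [11], we write
$$\psi=\sqrt\Delta\,\eta\,e^{u+i\theta},\qquad L=\nabla^2+2\nabla\ln\eta\cdot\nabla,\qquad p=f/\eta,\tag{2}$$
with $u$ and $\theta$ real and single-valued. The steady equation becomes
$$-Lu+\Delta\eta^2(e^{2u}-1)=|\nabla u|^2-|\nabla\theta|^2+pe^{-u}\cos(\theta-S),\tag{3}$$
$$-L\theta+pe^{-u}\sin(\theta-S)=\kappa+2\nabla u\cdot\nabla\theta.\tag{4}$$
Setting $u=0$ in Eq. (4) gives a spatially extended form of Adler's locking equation [12],
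$$-L\theta_0+p\sin(\theta_0-S)=\kappa.\tag{5}$$

*Low detuning regime –* An elementary argument shows that pump power alone cannot produce merging at all phases.

**Theorem 1.** *Let $\Omega=\mathbb R^2$, $F\in L^2$ and $\Delta\le\sqrt3\,\kappa$. Then Eq. (1) has at most one steady state in $H^1$.*

*Proof.* Suppose that $w=\psi_1-\psi_2\ne0$ is the difference of two steady states, and put $c_t=\psi_2+tw$. Subtracting the equations and testing with $\bar w$ gives
$$\|\nabla w\|_2^2+I=(\Delta+i\kappa)\|w\|_2^2,\qquad I=\int\!\!\int_0^1\big(2|c_t|^2|w|^2+c_t^2\bar w^2\big)\,dt\,dx.$$
The integrand is a nonnegative multiple of a number $2+e^{i\alpha}$, whose argument is at most $\pi/6$ in modulus. Hence $\operatorname{Re}I\ge\sqrt3\,|\operatorname{Im}I|$, a form of the Liskevich–Perelmuter inequality [13]. It follows that $\Delta>\sqrt3\,\kappa$. ∎

Consider $N\ge2$ pumps related by rotations through $2\pi/N$, with phases $\phi_j=2\pi j/N$. Such a rotation, combined with a phase shift of $2\pi/N$, is a symmetry of Eq. (1). A unique steady state must therefore vanish at the center, at any power. At any detuning, a state that is nonzero at the center comes in $N$ distinct copies. Merging at all phases thus requires multistability.

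*High density regime –* Our main result is the following.

**Theorem 2.** *Let $\kappa>0$ and $M=2\kappa+s$. Suppose that the pump is admissible and*
$$f_0\ge 8\max(1,M^2\ell^4)/a^2.\tag{6}$$
*Then for every $\Delta\ge\Delta_*$, Eq. (1) has a steady state of the form (2) that is stable with rate $\kappa$ and satisfies*
$$|u|\le C/\Delta,\quad|\nabla u|+|\nabla\theta|\le C\ \text{ on }\Omega,\qquad|\theta-S|\le5/4\ \text{ on }D.\tag{7}$$
*The constants $\Delta_*$ and $C$ depend only on $\kappa,a,\ell,f_1,k,s$, and in a mesa also on $R,R_0$. In particular they do not depend on the phases or on the number of pumps.*

The state has no zero in $\Omega$, and its Mach number is $O(\Delta^{-1/2})$ away from the wall.

We first solve Eq. (5) and then lift its solution to the full field. This strategy is known for the equilibrium Ginzburg–Landau equation [14]. Here the steady equation is not variational, the dynamics is dispersive, and the estimates must not depend on the size of the system.

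Let $\mathcal X$ be the set of bounded real functions $v$ that lie in $W^{2,q}_{\rm loc}$ for all finite $q$ and have $Lv$ bounded. For such functions the second-derivative test at a maximum holds in the sense of essential lower limits (Bony's principle [15]), and we use it in that sense. A *barrier* for a bounded function $q$ is a nonnegative $b\in\mathcal X$ with $(-L+q)b\ge1$.

**Lemma 1.** *For large $\Delta$, $\ln\eta$ is concave and $2\Delta\eta^2$ has a barrier bounded by $11/\Delta$. Moreover $\nabla\ln\eta\to0$ locally uniformly as $\Delta\to\infty$.*

*Proof.* The case of the plane is immediate for every $\Delta>0$. In a mesa $(r\eta')'<0$, so $\tau=-\eta'/\eta$ is positive for $r>0$. It obeys
$$\tau'=\tau^2-\tau/r+\Delta(1-\eta^2),\qquad\tau'(0)>0.$$
At a first zero of $\tau'$ we would have $\tau''=\tau/r^2-2\Delta\eta\eta'>0$, which is impossible. So $\tau$ increases and $\ln\eta$ is concave. Concave functions that tend locally uniformly to zero have gradients that do the same.

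Next, $\mathcal E=\eta'^2+\Delta\eta^2(1-\eta^2/2)$ satisfies $\mathcal E'=-2\eta'^2/r\ge-2\mathcal E/r$, so $r^2\mathcal E$ is nondecreasing. For large $\Delta$ we have $\eta^2\ge1/2$, and hence $\mathcal E\ge3\Delta/8$, on $r\le R/2$. Thus $\mathcal E\ge3\Delta/32$ everywhere. Direct calculation gives
$$(-L+2\Delta\eta^2)(2-\eta^2)=6\eta'^2+2\Delta\eta^2\ge2\mathcal E.$$
Therefore $16(2-\eta^2)/(3\Delta)$ is a barrier. ∎

**Lemma 2.** *(a) Every $v\in\mathcal X$ satisfies $\|\nabla v\|^2\le2\|v\|\,\|Lv\|$.*

*(b) Let $q$ have a barrier $b$. Then $b\ge1/\|q\|$. For bounded $h$, the equation $(-L+q)v=h$ has exactly one solution in $\mathcal X$, and $|v|\le\|h\|\,b$. For real, compactly supported $\beta\in C^1$,*
$$\int\eta^2(|\nabla\beta|^2+q\beta^2)\ge\int\eta^2\beta^2/b.\tag{8}$$

*Proof.* Put $W=r^2$ in the plane and $W=-\ln\eta$ in a mesa. Then $W\ge0$, $W$ diverges at the boundary or at infinity, and $LW$ is bounded above.

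(a) We double the variables [16]. Take $A>\|Lv\|$ and $G=(2A\|v\|)^{1/2}$. Let $\Phi(t)=Gt-At^2/4$ for $t\le2G/A$, and $\Phi=2\|v\|$ beyond. Suppose that $v(x)-v(y)>\Phi(|x-y|)$ somewhere. For small $\delta>0$ the function
$$v(x)-v(y)-\Phi(|x-y|)-\delta W(x)-\delta W(y)$$
then attains a positive maximum, at which $0<|x-y|<2G/A$.

Let $e$ be the direction of $x-y$ and $e'$ a unit vector normal to it. Put $v_\pm=v\pm\delta W$. The second derivatives along $(e,-e)$ and $(e',e')$ give
$$\nabla^2v_-(x)-\nabla^2v_+(y)\le4\Phi''=-2A.$$
The first derivatives give $\nabla v_-(x)=\nabla v_+(y)=\Phi'e$ with $\Phi'\ge0$. The drift terms of $L$ therefore contribute $2\Phi'\,[\nabla\ln\eta(x)-\nabla\ln\eta(y)]\cdot e$, which is nonpositive by concavity. Hence
$$Lv(x)-Lv(y)\le-2A+2\delta\sup LW,$$
a contradiction for small $\delta$. So $\|\nabla v\|\le G$, and we let $A\downarrow\|Lv\|$.

(b) Maximizing $v-\delta W$ shows that any $v\in\mathcal X$ approaches its supremum along points where $\limsup Lv\le0$. Applied to $-b$, this gives $\|q\|\inf b\ge1$.

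Now suppose $(-L+q)v\le0$ and $t=\sup(v/b)>0$. Then $v-tb$ has supremum zero and $(-L+q)(v-tb)\le-t$, which contradicts the same principle. This comparison gives uniqueness and the bound on $v$. It also holds for Dirichlet problems on discs exhausting $\Omega$. Their solutions converge along a subsequence by interior estimates, which gives existence.

For Eq. (8), multiply $(-L+q)b\ge1$ by $\eta^2\beta^2/b$, integrate by parts, and use $\nabla b\cdot\nabla(\beta^2/b)\le|\nabla\beta|^2$. ∎

**Lemma 3 (locking).** *Under the hypotheses of Theorem 2, with $\Delta$ large in the case of a mesa, Eq. (5) has a solution with $|\theta_0-S|\le1$ on $D$ and*
$$\|\nabla\theta_0\|^2\le2k^2+4MT(M+2f_1),\qquad T=\ell^2[1+\ln(\ell/a)].$$
*The function $p\cos(\theta_0-S)$ has a barrier bounded by $T$.*

*Proof.* Let $\mu^2=f_0/2$. Define an increasing $C^1$ function on $[0,\ell]$ by
$$B(t)=\frac2{\mu^2}+\frac{(\ell^2-a^2)I_0(\mu t)}{a\mu I_1(\mu a)}\quad(t\le a),\qquad B'(t)=\frac{\ell^2-t^2}{t}\quad(t\ge a),$$
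where $I_0,I_1$ are modified Bessel functions. As a radial function it solves $(-\nabla^2+\mu^2\mathbf 1_{t<a})B=2$. Condition (6) gives $\mu a\ge2$, and $I_0/I_1<2$ in that range. Hence
$$B(a)\le\frac{2\ell^2}{a\mu}\le\min(\ell^2,1/M),\qquad B(\ell)\le T,\qquad B'\le\ell^2/a.$$

For $z\in Z$, the function $B_z=B(|x-z|)$ satisfies $(-L+f/2)B_z\ge1$. Indeed, in a mesa the drift term has the favorable sign for $r\ge R_0$. For $r\le R_0$ it is smaller than 1 in modulus when $\Delta$ is large, by Lemma 1.

Solve $(-L+f/2)b=1$ on a disc compactly contained in $\Omega$, with zero boundary values. Then $b\ge0$. Suppose that $b/B(\operatorname{dist}(x,Z))$ has a maximum $t>1$, and let $z$ be a point of $Z$ nearest to the maximum point. Then $b-tB_z$ has a local maximum equal to zero there, while $(-L+f/2)(b-tB_z)\le1-t<0$. This is impossible. Exhausting $\Omega$ by discs, we obtain $b\in\mathcal X$ with
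$$(-L+f/2)b=1,\qquad0\le b\le T,\qquad Mb\le1\ \text{ on }D.$$

For $\chi=\theta_0-S$, Eq. (5) reads $-L\chi+p\sin\chi=\kappa+LS$. We have $|\kappa+LS|\le M$ and $f\le p\le2f$, for large $\Delta$ in a mesa and always in the plane. Since $\sin t\ge t/2$ on $[0,1]$, $Mb$ is a supersolution and $-Mb$ a subsolution. Monotone iteration on exhausting discs gives a solution with $|\chi|\le Mb$.

On $D$ we have $\cos\chi\ge1/2$, so $b$ is a barrier for $p\cos\chi$. Finally, Lemma 2(a) gives $\|\nabla\chi\|^2\le2MT(M+2f_1)$. ∎

**Lemma 4 (lifting).** *Let $\theta_0$ solve Eq. (5) for a bounded pump, and let $q_0=p\cos(\theta_0-S)$ have a barrier bounded by $T$. Let $\Lambda\ge\kappa+\|p\|+\|\nabla\theta_0\|^2$. There is a numerical constant $C_0$ such that, if Lemma 1 applies and*
$$\Delta\ge C_0\Lambda(\Lambda T)^4,\tag{9}$$
*then Eqs. (3) and (4) have a solution with $|u|\le22\Lambda/\Delta$, $|\nabla u|+|\nabla\theta|\le2\sqrt\Lambda$ and $|\theta-\theta_0|\le1/4$. It is stable with rate $\kappa$.*

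*Proof.* Rescale lengths so that $\Lambda=1$, and put $\epsilon=\Delta^{-1/2}$. Then $T\ge1$ by Lemma 2(b), and $T^2\epsilon\le C_0^{-1/2}$ is as small as we wish. All constants implied by $O(\cdot)$ in this proof are numerical.

Write $\theta=\theta_0+\sigma$ and $\chi=\theta_0-S$. As unknowns we take the bounded functions $h_1=(-L+2\Delta\eta^2)u$ and $h_2=(-L+q_0)\sigma$. Lemmas 1 and 2 give
$$\|u\|\le11\epsilon^2\|h_1\|,\quad\|\nabla u\|\le23\epsilon\|h_1\|,\quad\|\sigma\|\le T\|h_2\|,\quad\|\nabla\sigma\|\le2T\|h_2\|.$$
Equations (3) and (4) become the fixed-point problem
$$h_1=-\Delta\eta^2(e^{2u}-1-2u)+|\nabla u|^2-|\nabla\theta|^2+pe^{-u}\cos(\chi+\sigma),$$
$$h_2=2\nabla u\cdot\nabla\theta-p\,[e^{-u}\sin(\chi+\sigma)-\sin\chi-\sigma\cos\chi].$$
On the set $\|h_1\|\le2$, $\|h_2\|\le100\epsilon$, the right sides are bounded by $1+O(T\epsilon)$ and $92\epsilon+O(T^2\epsilon^2)$. The set is therefore mapped into itself. The matrix of Lipschitz constants with respect to $(h_1,h_2)$ is
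$$\begin{pmatrix}O(\epsilon^2)&O(T)\\O(\epsilon)&O(T^2\epsilon)\end{pmatrix}.$$
In the norm $\|h_1\|+\sqrt{T/\epsilon}\,\|h_2\|$ the map has Lipschitz constant $O(T^2\epsilon+\sqrt{T\epsilon})<1$. Its fixed point is a solution with the stated bounds.

We turn to stability. The linearized equation is
$$\partial_tw=-i\mathcal Hw-\kappa w,\qquad\mathcal Hw=(-\nabla^2+2n-\Delta)w+\psi^2\bar w.$$
Let $Q(w)=\operatorname{Re}\int\bar w\,\mathcal Hw$. For smooth, compactly supported $w$, write $w=\psi(\alpha+i\beta)$. Integration by parts, together with Eqs. (3) and (4), gives
$$Q=\int n\,\big[|\nabla\alpha|^2+|\nabla\beta|^2+q(\alpha^2+\beta^2)+2n\alpha^2+4\alpha\nabla\theta\cdot\nabla\beta+2d\,\alpha\beta\big],$$
where
$$q=pe^{-u}\cos(\theta-S)=q_0+O(T\epsilon),\qquad d=\frac{\nabla\cdot(n\nabla\theta)}n=pe^{-u}\sin(\theta-S)-\kappa=O(1).$$
Equation (8), Lemma 1 and $|q_0|\le1\le T$ imply
$$\int\eta^2(|\nabla\beta|^2+q_0\beta^2)\ge\frac1{3T}\int\eta^2(|\nabla\beta|^2+\beta^2),$$
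$$\int\eta^2(|\nabla\alpha|^2+2\Delta\eta^2\alpha^2)\ge\frac\Delta{11}\int\eta^2\alpha^2.$$
Since $n=\Delta\eta^2[1+O(\epsilon^2)]$ and $T^2\epsilon$ is small,
$$\frac Q\Delta\ge\int\eta^2\Big[\frac{|\nabla\beta|^2+\beta^2}{4T}+\frac\Delta{12}\alpha^2-O(1)\,|\alpha|\,(|\nabla\beta|+|\beta|)\Big].$$
The last term is absorbed because $\Delta\ge C_0T$. Thus $Q\ge\|w\|_2^2/(5T)$, and by density this holds on $H^1_0$.

As $\psi$ is bounded, $\sqrt Q$ is equivalent to the $H^1$ norm. Hence $-i\mathcal H$ is an isomorphism from $H_0^1$ to $H^{-1}$ and from $H^2\cap H^1_0$ to $L^2$. The flow that it generates conserves $Q$ and commutes with it. This flow is therefore bounded, uniformly in time, on $H^1_0$ and on $H^{-1}$. By interpolation it is bounded on $L^2$, and so on $H^2\cap H_0^1$. The loss multiplies it by $e^{-\kappa t}$. ∎

Lemmas 3 and 4 prove Theorem 2. In the plane, $\Delta_*$ is the right side of Eq. (9) with $\Lambda=\kappa+2f_1+2k^2+4MT(M+2f_1)$.

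These states share two features with the observations of Ref. [4]. First, the density $n=\Delta\eta^2[1+O(1/\Delta)]$ is independent of the pump phases to leading order. Second, the mean inflow is linear. In a dark region the velocity $\mathbf v=2\nabla\theta$ obeys $\nabla\cdot(n\mathbf v)=-\gamma n$. Integrating over a dark disc of radius $\varrho$ in the plane gives the mean radial velocity on its rim,
$$\langle v_{\rm rad}\rangle=-\gamma\varrho/2+O(1/\Delta),$$
for all pump phases and momenta.

The phase of the fluid, however, retains a memory of the pumps.

**Corollary.** *For $N$ spots, choose $k$ and $s$ to cover $|\phi_j|\le(2J+1)\pi$, with $J$ a positive integer. Under the hypotheses of Theorem 2, every setting of the phases supports at least $(2J+1)^{N-1}$ distinct stable merged states.*

*Proof.* Replace $\phi_j\in[-\pi,\pi]$ by $\phi_j+2\pi m_j$, with integers $|m_j|\le J$ and $m_1=0$. This changes $S$ but not $F$. If two of the resulting fields coincide, their phases $\theta$ differ by a constant multiple of $2\pi$. The last bound in Eq. (7) makes this multiple zero on spot 1, and then makes all the $m_j$ agree. ∎

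The integers $m_j$ count phase slips in the sense of Anderson [17]. Suppose that $\phi_1$ advances by $2\pi$ while the field varies continuously, stays locked to spots 1 and 2, and returns to its initial state. Its phase then winds once at spot 1 and not at all at spot 2. A zero must therefore cross every path between them. So a stable merged state exists at each phase, but no locked, vortex-free branch closes over a full scan.

*Critical loss –* Condition (6) is only sufficient. For periodic pumps there is an exact criterion. Let $fe^{iS}$ be any bounded, doubly periodic profile, and define
$$\kappa_c=\sup_\theta\ \operatorname*{ess\,inf}_x\,\big[-\nabla^2\theta+f\sin(\theta-S)\big],\tag{10}$$
where $\theta$ runs over the periodic functions in $\mathcal X$. A *merged sequence* is a sequence of steady states $\sqrt\Delta\,\rho e^{i\theta}$ with $\Delta\to\infty$, such that $\rho$ and $\theta$ have the periods of the pump and $\rho\to1$ uniformly.

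**Theorem 3.** *For $\kappa>\kappa_c$ there is no merged sequence. For almost every $\kappa\in(0,\kappa_c)$ there is one, defined for all large $\Delta$ and stable with rate $\kappa$.*

*Proof.* A merged sequence obeys
$$-\nabla\cdot(\rho^2\nabla\theta)+f\rho\sin(\theta-S)=\kappa\rho^2.$$
Choose the mean of $\theta$ in $[0,2\pi]$. Testing with $\theta$ minus its mean bounds $\theta$ in $H^1$ of a cell. A weak limit solves Eq. (5), so $\kappa\le\kappa_c$.

Conversely, fix $\kappa_1<\kappa_c$. Equation (10) provides a supersolution of Eq. (5) for all $\kappa\le\kappa_1$. A periodic minimizer of $\int[\tfrac12|\nabla\theta|^2-f\cos(\theta-S)]$ is a subsolution for all $\kappa\ge0$. After subtracting a multiple of $2\pi$, it lies below the supersolution. Monotone iteration from it gives periodic solutions $\theta_\kappa$ that are nondecreasing in $\kappa\in(0,\kappa_1)$.

As in Struwe's monotonicity argument [18], we use that the mean of $\theta_\kappa$ is differentiable at almost every $\kappa$. At such a point the quotients $b_\delta=(\theta_{\kappa+\delta}-\theta_\kappa)/\delta\ge0$ stay bounded in $L^1$ as $\delta\downarrow0$. They solve $(-\nabla^2+q_\delta)b_\delta=1$, with
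$$|q_\delta|\le\|f\|,\qquad|q_\delta-f\cos(\theta_\kappa-S)|\le\delta\|f\|\,b_\delta.$$
The periodic Green function is square integrable, so $b_\delta$ is bounded in $L^2$ and then in $L^\infty$. For small $\delta$, $2b_\delta$ is thus a barrier for $f\cos(\theta_\kappa-S)$. Lemma 4 applies, and its iteration preserves periodicity. ∎

For an admissible array with periodic $S$ and $f_0\ge8/a^2$, insert $\theta=S+a\mu b/(2\ell^2)$ in Eq. (10), with $b$ from the proof of Lemma 3. This gives $\kappa_c\ge a\sqrt{f_0/8}/\ell^2-s$ at all phases.

*Finite pumps in an open cavity –* So far the pressure of the fluid has been held by a wall, or the pumps have extended to infinity. The next theorem shows that a finite cluster needs some support, and that the pumps themselves can provide it. The construction uses an optically induced barrier, an idea demonstrated by Amo *et al.* [19].

**Theorem 4.** *Consider Eq. (1) in the whole plane, with $\kappa>0$ fixed.*

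*(a) Let the pumps, of any strength, be supported in $r<R_1$. There is no sequence of $H^2$ steady states with $\Delta\to\infty$ such that $\Delta/C\le n\le C\Delta$ and $|\nabla\psi|^2\le C\Delta$ on a fixed annulus $R_1<r<R_2$.*

*(b) Take $N\ge2$ disjoint spots related by rotations through $2\pi/N$. Choose $f$ and $\Delta$ so that Theorem 2 applies in a mesa of radius $R$ for all phases, and let $R_0<R'<R$. Then each pump can be given a smooth outer lobe in $R<r<2R$, sharing its phase $\phi_j$, so that the $N$ pumps remain identical and disjoint and the following holds. For every choice of phases there is a steady state in the open plane, stable with rate $\kappa/2$. On $r\le R'$ it satisfies Eqs. (2) and (7), with $2C$ and $\pi/2$ in place of $C$ and $5/4$.*

*Proof of (a).* Let $R_3=(R_1+R_2)/2$. Test the steady equation with $\zeta\bar\psi$, where $\zeta$ rises from 0 at $r=R_1$ to 1 for $r\ge R_3$. The imaginary and real parts give
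$$\int_{r>R_3}n=O(\Delta),\qquad\int_{r>R_3}|\nabla\psi|^2=O(\Delta^2).$$
Let $U(r)$ be smooth and convex, with $U'=0$ for $r\le R_3$ and $U'=1$ for $r\ge R_2$. The Morawetz multiplier [20] $2\nabla U\cdot\nabla\bar\psi+\bar\psi\nabla^2U$ yields
$$2\int\partial_i\partial_jU\,\partial_i\psi\,\partial_j\bar\psi+\tfrac12\int n^2\nabla^2U=\tfrac12\int n\nabla^4U+2\kappa\int\nabla U\cdot\operatorname{Im}(\bar\psi\nabla\psi).$$
The left side is at least a positive constant times $\Delta^2$. The right side is $O(\Delta^{3/2})$, a contradiction. ∎

*Proof of (b).* Divide the annulus $R<r<2R$ into $N$ equal open sectors. Choose real smooth functions $A_{j,m}$, compactly supported in sector $j$ and related by rotation, such that $V_m=2\sum_jA_{j,m}^2\to\infty$ almost everywhere in the annulus as $m\to\infty$. Put
$$E=e^{iKr}\sum_je^{i\phi_j}A_{j,m},$$
and add $-(-\nabla^2+|E|^2-\Delta-i\kappa)E$ to the pump $F$ of the spots. The supports are disjoint, so this is a sum of $N$ lobes of the required kind.

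With $\psi=E+w$ and $G_m(z)=(-\nabla^2+V_m-z)^{-1}$, the steady equation is exactly
$$w+G_m(\Delta+i\kappa)\big[|w|^2w+F+P(w)\big]=0,\qquad P(w)=E^2\bar w+2E|w|^2+\bar Ew^2.\tag{11}$$
A Bogoliubov mode $(\xi,\xi')$ with frequency $\nu-i\kappa$ solves
$$\xi+G_m(\Delta+\nu)(X\xi+Y\xi')=0,\qquad\xi'+G_m(\Delta-\nu)(X\xi'+\bar Y\xi)=0,\tag{12}$$
where $X=2|w|^2+4\operatorname{Re}(\bar Ew)$ and $Y=(E+w)^2$. Call $w$ *damped* if there is no nonzero mode with $\operatorname{Im}\nu\ge\kappa/2$. We use two limits.

*First limit: $m\to\infty$, with $E$ set to zero in Eqs. (11) and (12).* Let $\Omega'$ be the complement of the closed annulus, and $G_\infty$ its Dirichlet resolvent, extended by zero. We claim that $G_m(z)\to G_\infty(z)$ in norm from $L^2$ to $H^1$, locally uniformly for nonreal $z$. Since $G(z)=G(-1)[1-(z+1)G(-1)]^{-1}$, it suffices to take $z=-1$.

Let $\|g_m\|_2\le1$ and $d_m=[G_m(-1)-G_\infty(-1)]g_m$. Then $d_m$ is $H^1$-orthogonal to $H^1_0(\Omega')$, and so
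$$\|d_m\|_{H^1}^2+\int V_m|d_m|^2=\int g_m\bar d_m\le\|d_m\|_2.$$
Also $(1-\nabla^2)d_m=0$ in $\Omega'$, so the tails of $d_m$ are uniformly small. The sequence is thus precompact in $L^2$. By Fatou's lemma any limit vanishes on the annulus. It then both belongs to $H_0^1(\Omega')$ and is orthogonal to it, so it is zero. The displayed inequality now proves the claim.

*Second limit: $K\to\infty$ at fixed $m$.* The functions $E$ and $E^2$ are bounded, have fixed compact support, and tend weakly to zero. By Rellich's theorem, the maps $w\mapsto E^2w$ and $(w_1,w_2)\mapsto Ew_1w_2$ tend to zero in norm from $H^1$ to $H^{-1}$, uniformly in the phases. The operator $G_m(z)$ is bounded from $H^{-1}$ to $H^1$.

We now show that a damped solution persists in either limit, even when the phases vary along a convergent sequence. The left side of Eq. (11) converges, together with its derivative, uniformly on bounded sets of $H^1$. At the limiting solution that derivative is the identity plus a compact operator. It is injective, because an element of its kernel would give a mode with $\nu=i\kappa$. The implicit function theorem therefore gives solutions that converge in $H^1$. By interior regularity they also converge in $C^1$ on $r\le R'$.

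Suppose that a subsequence of these solutions is not damped. Write Eqs. (12) in differential form, test them with $\bar\xi$ and $\bar\xi'$, and add. The imaginary part gives $\|\xi\|_2=\|\xi'\|_2$, and we normalize both to 1. The real part gives
$$\int\big[|\nabla\xi|^2+|\nabla\xi'|^2+(V_m+X)(|\xi|^2+|\xi'|^2)+2\operatorname{Re}(Y\bar\xi\xi')\big]=2\Delta.$$
The coefficients $X$ and $Y$ are bounded in $L^2$, and $\|\xi\|_4^2\le C\|\xi\|_2\|\nabla\xi\|_2$. So the gradient terms and the $V_m$ terms are bounded. Either tested equation then bounds $\nu$.

Pass to weak limits. Multiplication by the limiting $|w|^2$ or $w^2$ is compact from $H^1$ to $L^2$, and the terms containing $E$ tend to zero in $H^{-1}$. By Eq. (12) the modes therefore converge strongly. Their limit is a nonzero mode with $\operatorname{Im}\nu\ge\kappa/2$, a contradiction.

The mesa state of Theorem 2, extended by zero, solves Eq. (11) with $m=\infty$ and $E=0$. It is damped, since a mode would vanish for $r>R$, and in the mesa all perturbations decay with rate $\kappa$. The cube of phases is compact. Persistence in the first limit therefore gives one $m$ that works for all phases, and persistence in the second then gives one $K$. The bounds (7) change by arbitrarily little on $r\le R'$.

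It remains to show that the damped state $\psi\in H^2$ is stable. For $\operatorname{Im}\nu\ge\kappa/2$ consider
$$\begin{pmatrix}-\nabla^2+2n-\Delta-\nu&\psi^2\\\bar\psi^2&-\nabla^2+2n-\Delta+\nu\end{pmatrix}.$$
The diagonal entries have inverses of norm at most $2/\kappa$, and the off-diagonal entries are relatively compact. The operator is injective, hence invertible. For large $|\nu|$ one of the diagonal inverses is $O(1/|\nu|)$, so a Neumann series bounds the full inverse. By continuity the inverse is bounded on the whole half-plane.

The Gearhart–Prüss theorem [21] states that a strongly continuous semigroup on a Hilbert space is $O(e^{-\lambda t})$ if the resolvent of its generator is uniformly bounded on $\operatorname{Re}z>-\lambda$. It gives decay with rate $\kappa/2$ in $L^2$, and hence on the domain $H^2$ of the generator. ∎

*Conclusion –* The merging reported for four fluids in Ref. [4] extends to any number of them. For every loss rate and every admissible arrangement, a pump satisfying Eq. (6) sustains a vortex-free state at large detuning, at all phases. Its small perturbations decay at the bare rate $\gamma/2$. For periodic arrays, Eq. (10) gives the exact critical loss in this limit. The merged density forgets the pump phases, while the merged phase stores up to $N-1$ independent integers.

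Our results are mean-field statements. The stability is local, so we do not determine which state a given switch-on protocol selects. We also do not cover four bare spots in an open cavity at moderate detuning. Theorem 4(a) shows that such a cluster cannot be surrounded by a slow, dense fluid in the high-density limit. Whether its central region can merge stably at all phases without outer lobes remains open.
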